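\documentclass[12pt,reqno,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Rp}{R^{\perp}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Intermittent stationary SQG solutions]{A short construction of intermittent stationary solutions of the 2D SQG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Gismondi and Radu: for every dissipation exponent $0<\gamma\le 2$ and every $\alpha<1/2$, the stationary surface quasi-geostrophic equation on the torus has non-trivial weak paraproduct solutions
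$$u,\theta\in \dot B^{\alpha-1}_{\infty,\infty}(\T^2)\cap\dot B^{\alpha-1}_{2,2}(\T^2).$$
We obtain the same $L^p$ regularity for fractional derivatives, which includes solutions in $L^p(\T^2)$ for any $p<4/3$. Each step of the construction cancels one Fourier mode of the error exactly, using a modulated Dirichlet kernel. The proof needs no Reynolds stress, pressure, geometric lemma or asymptotic expansion.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Background}
We study real, mean-zero solutions on $\T^2=\R^2/\Z^2$ of
\begin{equation}\label{eq:SQG}
\begin{cases}
\dv(\theta u)+\Lambda^\gamma\theta=0\\
u=\Rp\theta:=\Lambda^{-1}\nabla^\perp\theta,
\end{cases}
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$ and $0<\gamma\le2$. This is the stationary form of the dissipative surface quasi-geostrophic (SQG) equation; see Constantin, Majda, and Tabak \cite{CMT} for its origin and its analogy with 3D Euler. Testing against $\theta$ shows that the only smooth solution is zero.

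Rough solutions behave differently. The multiplier of $\Rp$ is odd, and the resulting cancellation gives the nonlinearity a meaning for $\theta\in\dot H^{-1/2}$; see Resnick \cite{Resnick} and Marchand \cite{Marchand}. The same cancellation obstructs a direct use of the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLS}. Buckmaster, Shkoller, and Vicol \cite{BSV} avoided it in the time-dependent problem by passing to a momentum formulation. Cheng, Kwon, and Li \cite{CKL} worked instead with the first term that survives the cancellation, and found non-trivial solutions of \eqref{eq:SQG} in $\dot H^{-1/2}$ for $\gamma<3/2$.

A second line of work concerns solutions so rough that the nonlinearity must be defined by a limit. It includes the work of Christ \cite{Christ} on the nonlinear Schr\"odinger equation, and that of Lemari\'e-Rieusset \cite{PGLR}, Ashkarian, Bhargava, Gismondi, and Novack \cite{ABGN}, and Cheskidov and Hou \cite{CH} on the stationary Navier--Stokes equations. Gismondi and Radu \cite{GR} brought the paraproduct solutions of \cite{ABGN} to \eqref{eq:SQG}. They constructed intermittent solutions for all $0<\gamma\le2$, some of which are integrable functions. The later paper \cite{Gismondi} treats active scalars whose multiplier is not odd, and so does not cover SQG. We know of no other proof of the theorem of \cite{GR}.

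That proof cancels a whole Reynolds stress at each step. It uses the momentum formulation, a decomposition of symmetric matrices, kernel expansions of a bilinear operator, and Riemann sum asymptotics. A further analysis of the pressure is then needed to sum the paraproduct.

Here we cancel one Fourier mode at each step. The amplitude of the increment is then a single complex number, which we choose \emph{after} writing down the interaction coefficient as a finite sum. We only need a lower bound for this sum, and all its terms are positive. Every other error is at high frequency and has polynomially bounded Fourier coefficients, so it is controlled by the tail of a convergent series.

The ingredients have clear precedents. Removing one mode at a time with a pair of nearby high frequencies is the scheme of Lemari\'e-Rieusset \cite{PGLR}, who used two plane waves per step for Navier--Stokes. The interaction we exploit is the one identified in \cite{CKL}. Dirichlet kernels on a sparse lattice were used as intermittent building blocks by Buckmaster and Vicol \cite{BV}. From \cite{ABGN,GR} we take the use of a very weak norm for the error and the placement of each increment in one Littlewood--Paley shell. Our contribution is to combine these so that the cancellation stays exact in the presence of intermittency, and so that the paraproduct is summed by the same bookkeeping.

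\subsection{Main Result}
We use the notion of solution from \cite{GR}. The projectors $\PP_{2^j}$ and the function spaces are recalled in Section \ref{sec:background}.

\begin{definition}[\textbf{Paraproducts}]\label{def:para}
For distributions $f,g$, we say that $\PP_{\ne0}(fg)$ is well defined as a paraproduct in $\dot H^{s}$ if the series
$$\PP_{\ne0}(fg):=\sum_{j,j'\ge0}\PP_{\ne0}\big(\PP_{2^j}f\;\PP_{2^{j'}}g\big)$$
converges absolutely in $\dot H^s$.
\end{definition}

\begin{definition}[\textbf{Weak paraproduct solutions}]\label{def:soln}
Let $\theta\in\dot H^s$ for some $s<0$, and let $u=\Rp\theta$. The pair is a weak paraproduct solution of \eqref{eq:SQG} if $\PP_{\ne0}(\theta u)$ is well defined as a paraproduct in some $\dot H^{s'}$ and
$$\langle\theta,\Lambda^\gamma\phi\rangle=\langle\PP_{\ne0}(\theta u),\nabla\phi\rangle\qquad\text{for all }\phi\in C^\infty(\T^2).$$
\end{definition}

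\begin{theorem}[\textbf{Intermittent stationary solutions}]\label{thm:main}
Let $0<\gamma\le2$ and $0<\epsilon<1$, and put
$$s(p)=-\frac12+(1-\epsilon)\Big(\frac2p-1\Big).$$
There is a weak paraproduct solution of \eqref{eq:SQG} with $\theta\neq0$ and $u\ne0$ such that $\PP_{\ne0}(\theta u)$ is well defined as a paraproduct in $\dot H^{-5}$ and
\begin{equation}\label{eq:reg}
\theta,u\in\dot B^s_{p,1},\qquad \Lambda^s\theta,\Lambda^su\in L^p\qquad\text{whenever }1\le p\le\infty\text{ and }s<s(p).
\end{equation}
In particular:
\begin{enumerate}
\item[(a)] $\theta,u\in\dot B^{\alpha-1}_{\infty,\infty}\cap\dot B^{\alpha-1}_{2,2}$ for every $\alpha<\epsilon-\frac12$;
\item[(b)] $\Lambda^{-1/2}\theta,\Lambda^{-1/2}u\in L^p$ for every $1\le p<2$;
\item[(c)] $\Lambda^{1/2-\epsilon'}\theta,\Lambda^{1/2-\epsilon'}u\in L^p$ whenever $0<\epsilon'<1$, $1\le p<2$ and
$$\epsilon<\frac{p\epsilon'-2p+2}{2-p}.$$
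\end{enumerate}
\end{theorem}

This gives \cite[Theorem 1.3]{GR}. If $-1/2\le\alpha<1/2$, choose $\epsilon\in(\alpha+1/2,1)$ and use (a) and (b). If $\alpha<-1/2$, every $\epsilon\in(0,1)$ is allowed, and we use (a) and (c). The additional condition $p<2/(2-\epsilon')$ in \cite{GR} says only that the fraction in (c) is positive.

\begin{remark}\label{rem:misprint}
In the statement of \cite[Theorem 1.3]{GR}, the range in (b) is printed as $1<p\le2$. This is a misprint: the introduction, the inductive proposition and the proof in that paper all have $1\le p<2$. We do not claim $p=2$. In fact, Proposition \ref{prop:endpoint} shows that the statement would be false with $p=2$ included.
\end{remark}

\subsection{Outline of Paper}
Section \ref{sec:background} fixes notation and proves two elementary lemmas. Section \ref{sec:scheme} sets up the iteration. In Section \ref{sec:ind} we state the inductive proposition and deduce Theorem \ref{thm:main}, and in Section \ref{sec:proof} we prove the proposition. Section \ref{sec:endpoint} justifies Remark \ref{rem:misprint} and is not used in the proof of the theorem.

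\section{Background Theory and Technical Lemmas}\label{sec:background}

Write $e_\xi(x)=e^{2\pi i\xi\cdot x}$ and $\xi^\perp=(-\xi_2,\xi_1)$. The \emph{frequencies} of $f$ are the $\xi\in\Z^2$ with $\hat f(\xi)\ne0$. On nonzero frequencies, $\Lambda^s$ and $\Rp$ have multipliers $(2\pi|\xi|)^s$ and $i\xi^\perp/|\xi|$. The operator $\PP_{\ne0}$ removes the mean.

\begin{definition}[\textbf{Littlewood--Paley projectors}]\label{def:LP}
As in \cite{GR}, let $\varphi:\R^2\to[0,1]$ be smooth, radial, supported in $\{6/7\le|\xi|\le2\}$, and equal to $1$ on $\{1\le|\xi|\le12/7\}$, with $\sum_{j\ge0}\varphi(2^{-j}\xi)=1$ for $|\xi|\ge1$. For $j\ge0$, the operator $\PP_{2^j}$ has multiplier $\varphi(2^{-j}\xi)$.
\end{definition}

Thus, if the frequencies of $f$ lie in $\{2^j\le|\xi|\le\frac{12}{7}2^j\}$, then $\PP_{2^j}f=f$ and all the other projections of $f$ vanish.

\begin{definition}[\textbf{Norms}]
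For scalar or vector valued $f$, set
$$\|f\|_{\dot H^s}^2=\sum_{\xi\ne0}|\xi|^{2s}|\hat f(\xi)|^2,\qquad
\|f\|_{\dot B^s_{p,r}}=\big\|2^{js}\|\PP_{2^j}f\|_{L^p}\big\|_{\ell^r_{j\ge0}},\qquad
\|f\|_*=\sum_{\xi\ne0}|\xi|^{-5}|\hat f(\xi)|.$$
\end{definition}

Note that $\|f\|_{\dot H^{-5}}\le\|f\|_*$.

\begin{lemma}[\textbf{Bernstein's inequality}]\label{lem:bern}
Let $m$ be smooth away from the origin and homogeneous of degree $s$. If the frequencies of $f$ lie in $\{\lambda/8\le|\xi|\le8\lambda\}$, then
$$\|m(D)f\|_{L^p}\le C_m\lambda^s\|f\|_{L^p},\qquad 1\le p\le\infty,$$
where $m(D)$ is the operator with multiplier $m$.
\end{lemma}

\begin{proof}
Take a radial $\chi\in C_c^\infty(\R^2\setminus\{0\})$ equal to $1$ on $\{1/8\le|\xi|\le8\}$, and let $K$ be the Schwartz function on $\R^2$ with Fourier transform $m\chi$. Checking on each exponential, we find
\begin{equation}\label{eq:kernel}
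m(D)f(x)=\lambda^s\int_{\R^2}K(y)f(x-y/\lambda)\,dy.
\end{equation}
Now apply Minkowski's inequality.
\end{proof}

The next lemma is the classical cancellation in the SQG nonlinearity, written in Fourier variables.

\begin{lemma}[\textbf{Self-interaction}]\label{lem:self}
Let $w$ be a real trigonometric polynomial whose frequencies lie in $\{|\xi|\ge\lambda\}$, where $\lambda>0$. For every $\xi\in\Z^2$,
\begin{equation}\label{eq:self}
(w\Rp w)^\wedge(\xi)=\frac i2\sum_{a-b=\xi}\Big(\frac a{|a|}-\frac b{|b|}\Big)^\perp\hat w(a)\overline{\hat w(b)},
\end{equation}
where $a,b$ run over the frequencies of $w$. Consequently
\begin{equation}\label{eq:selfbound}
|(w\Rp w)^\wedge(\xi)|\le\frac{|\xi|}{2\lambda}\|w\|_{L^2}^2.
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:self} equals $\sum_{a-b=\xi}i|a|^{-1}a^\perp\hat w(a)\hat w(-b)$. Average this sum with the one obtained from the substitution $(a,b)\mapsto(-b,-a)$, and use $\hat w(-b)=\overline{\hat w(b)}$. This gives \eqref{eq:self}. Next,
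$$|a-b|^2=(|a|-|b|)^2+|a||b|\,\Big|\frac a{|a|}-\frac b{|b|}\Big|^2,$$
so each vector in \eqref{eq:self} has length at most $|\xi|/\lambda$. The Cauchy--Schwarz inequality gives \eqref{eq:selfbound}.
\end{proof}

\section{Convex Integration Scheme}\label{sec:scheme}

Fix $\gamma$ and $\epsilon$ as in Theorem \ref{thm:main}. We construct real, mean-zero trigonometric polynomials $w_0,w_1,\dots$, and put
$$\theta_q=\sum_{m\le q}w_m,\qquad F_q=\theta_q\Rp\theta_q-\Lambda^{\gamma-2}\nabla\theta_q.$$
Then $\dv F_q=\dv(\theta_q\Rp\theta_q)+\Lambda^\gamma\theta_q$, so our goal is to make $k\cdot\hat F_q(k)$ vanish for each $k\neq0$ once $q$ is large. Since $F_q$ is real, it suffices to treat one vector from each pair $\pm k$. List one vector from each pair as $k_1,k_2,\dots$, with $|k_1|\le|k_2|\le\cdots$.

The increment $w_{q+1}$ is responsible for the frequency $k_{q+1}$. Let $G_{q+1}$ be the part of the Fourier series of $w_{q+1}\Rp w_{q+1}$ at the two frequencies $\pm k_{q+1}$. Then
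\begin{equation}\label{eq:step}
F_{q+1}=F_q+G_{q+1}+H_{q+1},
\end{equation}
where $H_{q+1}$ is the sum of the following $2q+4$ \emph{error terms}:
\begin{equation}\label{eq:errors}
\begin{gathered}
w_{q+1}\Rp w_{q+1}-G_{q+1},\qquad -\Lambda^{\gamma-2}\nabla w_{q+1},\\
w_m\Rp w_{q+1},\qquad w_{q+1}\Rp w_m\qquad(0\le m\le q).
\end{gathered}
\end{equation}
These are the usual oscillation, dissipation and Nash errors.

\section{Inductive Proposition and Proof of Theorem \ref{thm:main}}\label{sec:ind}

\begin{proposition}[\textbf{Inductive Proposition}]\label{prop:ind}
Let $w_0,\dots,w_q$ be real, mean-zero trigonometric polynomials, and write $k=k_{q+1}$. For every sufficiently large $\lambda$, there is a real trigonometric polynomial $w_{q+1}$ with the following properties.
\begin{enumerate}
\item\label{i:freq} The frequencies of $w_{q+1}$ lie in $\{\lambda\le|\xi|\le\frac{12}7\lambda\}$.
\item\label{i:cancel} We have $k\cdot\hat G_{q+1}(k)=-k\cdot\hat F_q(k)$ and $|\hat G_{q+1}(k)|\le32|\hat F_q(k)|$.
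\item\label{i:Lp} We have $\|w_{q+1}\|_{L^p}\le\lambda^{-s(p)}(\log\lambda)^3$ for all $1\le p\le\infty$.
\item\label{i:err} The error terms \eqref{eq:errors} have no frequencies in $\{|\xi|\le|k|\}$, and the sum of their $\|\cdot\|_*$ norms is at most $2^{-q}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} using Proposition \ref{prop:ind}]
Start with $w_0=\cos(2\pi x_1)$ and $\lambda_0=1$. Apply the proposition repeatedly, taking $\lambda=\lambda_{q+1}$ to be a power of $2$ larger than $\lambda_q$.

\smallskip
\noindent\texttt{Regularity:} Let $s<s(p)$. The $\lambda_q$ are distinct powers of $2$, so Item \ref{i:Lp} gives
\begin{equation}\label{eq:sum}
\sum_{q\ge1}\lambda_q^s\|w_q\|_{L^p}\le\sum_{j\ge1}j^3\,2^{j(s-s(p))}<\infty.
\end{equation}
By Lemma \ref{lem:bern}, the series $\sum_q\Lambda^sw_q$ and $\sum_q\Lambda^s\Rp w_q$ converge absolutely in $L^p$. In particular, $\theta=\sum_qw_q$ and $u=\Rp\theta$ are real, mean-zero distributions. By Item \ref{i:freq},
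\begin{equation}\label{eq:blocks}
\PP_{\lambda_q}\theta=w_q,\qquad\PP_{\lambda_q}u=\Rp w_q,
\end{equation}
and all the other projections of $\theta$ and $u$ vanish. Together with \eqref{eq:sum} and Lemma \ref{lem:bern}, this proves \eqref{eq:reg}. Taking $q=0$ in \eqref{eq:blocks} shows that $\theta\ne0$ and $u\ne0$.

Part (a) follows from $s(\infty)=\epsilon-3/2<-1/2=s(2)$. Part (b) holds because $s(p)>-1/2$ for $p<2$. The inequality in (c) is a rearrangement of $1/2-\epsilon'<s(p)$.

\smallskip
\noindent\texttt{The paraproduct:} Put $H_0=F_0$. Item \ref{i:err} gives $\sum_{m\ge0}\|H_m\|_*<\infty$. None of $G_1,\dots,G_q$ has the frequency $k_{q+1}$, so \eqref{eq:step} implies
$$\hat F_q(k_{q+1})=\sum_{m\le q}\hat H_m(k_{q+1}).$$
Since the $k_{q+1}$ are distinct, Item \ref{i:cancel} yields
$$\sum_{q\ge0}\|G_{q+1}\|_*\le64\sum_{m\ge0}\sum_{q\ge0}|k_{q+1}|^{-5}|\hat H_m(k_{q+1})|\le64\sum_{m\ge0}\|H_m\|_*<\infty.$$
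Now group the products $w_m\Rp w_n$ according to $\max(m,n)$. Using Item \ref{i:err} again,
$$\sum_{m,n\ge0}\|w_m\Rp w_n\|_*\le\|w_0\Rp w_0\|_*+\sum_{q\ge0}\big(\|G_{q+1}\|_*+2^{-q}\big)<\infty.$$
By \eqref{eq:blocks}, this shows that $\PP_{\ne0}(\theta u)$ is well defined as a paraproduct in $\dot H^{-5}$, and that it is the limit of $\PP_{\ne0}(\theta_q\Rp\theta_q)$.

\smallskip
\noindent\texttt{The equation:} It follows that $\PP_{\ne0}F_q$ converges in the sense of distributions to
$$F=\PP_{\ne0}(\theta u)-\Lambda^{\gamma-2}\nabla\theta.$$
Fix $n\ge1$. Items \ref{i:cancel} and \ref{i:err} give $k_n\cdot\hat F_n(k_n)=0$. For $q\ge n$ we have $k_n\ne\pm k_{q+1}$ and $|k_n|\le|k_{q+1}|$, so neither $G_{q+1}$ nor $H_{q+1}$ has the frequency $k_n$. Hence $k_n\cdot\hat F(k_n)=0$. As $F$ is real and $n$ is arbitrary, $\dv F=0$. This is the identity in Definition \ref{def:soln}.
\end{proof}

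\section{Proof of Proposition \ref{prop:ind}}\label{sec:proof}

In this section $w=w_{q+1}$ and $G=G_{q+1}$. Implicit constants may depend on $k$ and $w_0,\dots,w_q$, but not on $\lambda$ or $p$. Set
$$\mu=\lceil\lambda^\epsilon\rceil,\qquad L=\Big\lfloor\frac{\lambda}{10\mu}\Big\rfloor.$$
We take $\lambda$ so large that $\mu>2|k|$ and $L\ge2$. Then $L\simeq\lambda^{1-\epsilon}$ and $|k|<\lambda/20$.

\subsection{Construction of \texorpdfstring{$w_{q+1}$}{the increment} and proof of Item \ref{i:freq}}
Let $B$ be the disc of radius $\lambda/4$ centered at $\xi_*=\lambda(k+k^\perp)/|k|$. Since $|\xi_*|=\sqrt2\lambda$ and $\xi_*\cdot k=\xi_*\cdot k^\perp=\lambda|k|$, every $\xi\in B$ satisfies
\begin{equation}\label{eq:B}
\lambda\le|\xi|\le\tfrac{12}7\lambda,\qquad \xi\cdot k\ge\tfrac34\lambda|k|,\qquad \xi\cdot k^\perp\ge\tfrac34\lambda|k|.
\end{equation}
Choose $c_0\in\mu\Z^2$ with $\xi_*-c_0\in[0,\mu)^2$, and let
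$$A=c_0+\mu\{0,\dots,L-1\}^2\subset\mu\Z^2.$$
Every point of $A$ is within $\sqrt2\mu L\le\sqrt2\lambda/10$ of $\xi_*$. Thus $A$ and $A+k$ both lie in $B$. They are disjoint, because $k\notin\mu\Z^2$.

\begin{definition}[\textbf{The increment}]
For $t\ge0$ and a complex number $\zeta$ with $|\zeta|=1$, both to be chosen below, set
\begin{equation}\label{eq:w}
w=\frac{2t\lambda^{1/2}}{L}\operatorname{Re}\Big[(1+\zeta e_k)\sum_{c\in A}e_c\Big].
\end{equation}
\end{definition}

The coefficient $\hat w$ equals $t\lambda^{1/2}/L$ on $A$ and $\zeta t\lambda^{1/2}/L$ on $A+k$. It takes the conjugate values on $-A$ and $-A-k$, and vanishes elsewhere. So Item \ref{i:freq} follows from \eqref{eq:B}. Moreover $\|w\|_{L^2}^2=4t^2\lambda$, and \eqref{eq:selfbound} becomes
\begin{equation}\label{eq:coef}
|(w\Rp w)^\wedge(\xi)|\le2t^2|\xi|\qquad\text{for all }\xi\in\Z^2.
\end{equation}

We also record which differences $a-b$ occur in \eqref{eq:self}. If one of $a,b$ lies in $B$ and the other in $-B$, then $|a-b|\ge\frac32\lambda$ by \eqref{eq:B}. Otherwise $a-b\in\mu\Z^2+\{0,k,-k\}$. As $\mu>2|k|$, we conclude that
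\begin{equation}\label{eq:gap}
a-b\in\{0,k,-k\}\qquad\text{or}\qquad|a-b|>\mu/2.
\end{equation}
The vectors $0,k,-k$ are distinct modulo $\mu\Z^2$. Hence $a-b=k$ occurs only for the pairs $(c+k,c)$ and $(-c,-c-k)$ with $c\in A$.

\subsection{Proof of Item \ref{i:cancel}}
The two pairs attached to $c\in A$ contribute equally to \eqref{eq:self}. Using $k\cdot(c+k)^\perp=k\cdot c^\perp=-c\cdot k^\perp$, we obtain the exact formula
$$k\cdot\hat G(k)=i\zeta t^2S,\qquad S=\frac{\lambda}{L^2}\sum_{c\in A}(c\cdot k^\perp)\Big(\frac1{|c|}-\frac1{|c+k|}\Big).$$
By \eqref{eq:B}, each term of this sum equals
$$\frac{(c\cdot k^\perp)\,(2c\cdot k+|k|^2)}{|c|\,|c+k|\,(|c|+|c+k|)}\ \ge\ \frac{\frac34\lambda|k|\cdot\frac32\lambda|k|}{16\lambda^3}\ \ge\ \frac{|k|^2}{16\lambda}.$$
There are $L^2$ terms, so $S\ge|k|^2/16$. We may therefore choose $t$ and $\zeta$ such that
$$i\zeta t^2S=-k\cdot\hat F_q(k),\qquad\text{and then}\qquad t^2\le\frac{16|\hat F_q(k)|}{|k|}.$$
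Now \eqref{eq:coef} gives $|\hat G(k)|\le32|\hat F_q(k)|$, which proves Item \ref{i:cancel}. Note also that $t\lesssim1$.

\subsection{Proof of Item \ref{i:Lp}}
The Dirichlet kernel $D_L(y)=\sum_{n=0}^{L-1}e^{2\pi iny}$ satisfies $|D_L(y)|\le\min(L,1/(2|y|))$ for $|y|\le1/2$. Thus $\|D_L\|_{L^1(\T)}\le1+\log L$, and by H\"older's inequality
$$\|D_L\|_{L^p(\T)}\le(1+\log L)L^{1-1/p}.$$
From \eqref{eq:w} we have $|w(x)|\le4t\lambda^{1/2}L^{-1}|D_L(\mu x_1)D_L(\mu x_2)|$. Since $\mu$ is an integer,
$$\|w\|_{L^p}\le4t\lambda^{1/2}(1+\log L)^2L^{1-2/p}\lesssim\lambda^{-s(p)}(\log\lambda)^2.$$
For large $\lambda$, one more factor of $\log\lambda$ absorbs the implicit constant.

\subsection{Proof of Item \ref{i:err}}
We claim that, for large $\lambda$, each error term $E$ in \eqref{eq:errors} has frequencies in $\{|\xi|>\mu/2\}$ and satisfies $|\hat E(\xi)|\lesssim|\xi|^{3/2}$.

\smallskip
\noindent\texttt{Oscillation error:} For $E=w\Rp w-G$, this follows from \eqref{eq:gap} and \eqref{eq:coef}. The latter also shows that $E$ has mean zero.

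\smallskip
\noindent\texttt{Dissipation error:} The frequencies of $E=-\Lambda^{\gamma-2}\nabla w$ satisfy $|\xi|\ge\lambda$. Since $\gamma\le2$, at these frequencies we have $|\hat E(\xi)|\le2\pi|\xi|\,t\lambda^{1/2}\lesssim|\xi|^{3/2}$.

\smallskip
\noindent\texttt{Nash errors:} Take $\lambda$ at least twice the length of every frequency of $w_0,\dots,w_q$. The frequencies of $E=w_m\Rp w$ or $E=w\Rp w_m$ then satisfy $|\xi|\ge\lambda/2$. At these frequencies, $|\hat E(\xi)|\le\|w_m\|_{L^2}\|w\|_{L^2}\lesssim\lambda^{1/2}\lesssim|\xi|^{1/2}$.

\smallskip
This proves the claim. Since $\mu/2>|k|$, no error term has a frequency in $\{|\xi|\le|k|\}$. Finally,
$$\|E\|_*\lesssim\sum_{|\xi|>\mu/2}|\xi|^{-7/2}\longrightarrow0\qquad\text{as }\lambda\to\infty,$$
and the number of error terms does not depend on $\lambda$. This gives Item \ref{i:err}, and completes the proofs of Proposition \ref{prop:ind} and Theorem \ref{thm:main}.\qed

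\section{The Endpoint \texorpdfstring{$p=2$}{p=2}}\label{sec:endpoint}

We now show that the misprinted range discussed in Remark \ref{rem:misprint} cannot hold for all the stated values of $\gamma$ and $\alpha$. The argument combines the classical commutator form of the nonlinearity with a standard bootstrap.

\begin{proposition}[\textbf{Failure of the endpoint}]\label{prop:endpoint}
Let $\gamma=2$ and $0<\alpha<1/2$. If $(\theta,u)$ is a weak paraproduct solution of \eqref{eq:SQG} with $\theta\in\dot B^{\alpha-1}_{\infty,\infty}$ and $\Lambda^{-1/2}\theta\in L^2$, then $\theta=0$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:gain}
\theta\in\dot H^s\text{ with }-\tfrac12\le s<0\quad\Longrightarrow\quad\theta\in\dot H^{s+\alpha/3}.
\end{equation}
Write $f_n=\PP_{2^n}\theta$, so that $\|f_n\|_{L^2}=d_n2^{-sn}$ with $(d_n)\in\ell^2$. Fix $j\ge0$ and a smooth $g$ with $|g|\le1$, and let $\phi=\Lambda^{-2}\PP_{2^j}g$. Then $\|\nabla\phi\|_{L^\infty}\lesssim2^{-j}$ and $\|\nabla^2\phi\|_{L^\infty}\lesssim1$, and the equation gives
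$$\int_{\T^2} f_j\,g=\sum_{m,n\ge0}\int_{\T^2} f_m\Rp f_n\cdot\nabla\phi.$$
As $s<0$, the terms with $m,n\le j+5$ contribute $O(2^{-(1+2s)j})$. By frequency support, each remaining term vanishes unless $|m-n|\le2$. In that case we apply \eqref{eq:kernel} to both $\Rp f_m$ and $\Rp f_n$, with $\lambda=2^n$. The kernel $K$ is odd, so
\begin{multline*}
\int_{\T^2}(f_m\Rp f_n+f_n\Rp f_m)\cdot\nabla\phi\\
=\int_{\T^2}\int_{\R^2}f_m(x)f_n(x-2^{-n}y)\,K(y)\cdot\big(\nabla\phi(x)-\nabla\phi(x-2^{-n}y)\big)\,dy\,dx.
\end{multline*}
This is $O(2^{-n}\|f_m\|_{L^2}\|f_n\|_{L^2})=O(d_md_n2^{-(1+2s)n})$. Since $n>j$ and $1+2s\ge0$, these terms also sum to $O(2^{-(1+2s)j})$. Taking the supremum over $g$ gives $\|f_j\|_{L^1}\lesssim2^{-(1+2s)j}$. Therefore
$$\|f_j\|_{L^2}^2\le\|f_j\|_{L^1}\|f_j\|_{L^\infty}\lesssim2^{-(2s+\alpha)j},$$
which proves \eqref{eq:gain}.

Starting from $s=-1/2$, finitely many applications of \eqref{eq:gain} give $\theta\in\dot H^s$ for some $s>0$. (If the exponent lands on $0$, lower it slightly and apply \eqref{eq:gain} once more.) Hence $\theta,u\in L^r$ for some $r>2$. The paraproduct is then the ordinary product with its mean removed, and $\Delta\theta=\dv(\theta u)$.

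If $\theta\in L^r$ with $2<r<4$, the $L^p$ boundedness of the Riesz transforms gives $u\in L^r$ and then $\nabla\theta\in L^{r/2}$. By Sobolev embedding, $\theta\in L^{\tilde r}$ with $\frac12-\frac1{\tilde r}=2(\frac12-\frac1r)$. After finitely many steps we have $\theta,u\in L^4$, and so $\nabla\theta\in L^2$. We may now test the equation against $\theta$:
$$\|\nabla\theta\|_{L^2}^2=\int_{\T^2}\theta u\cdot\nabla\theta=\frac12\int_{\T^2}u\cdot\nabla(\theta^2)=0.$$
Since $\theta$ has mean zero, $\theta=0$.
\end{proof}

\end{document}
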